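\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{\sc Algebraic reductions of quadrilateral lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that quadrics are the only proper projective varieties which can be filled by a reduction of the quadrilateral lattice depending on a free function of two variables. The reduction may be defined by any number of polynomial equations of any range, and is subject only to non-degeneracy conditions. The reductions in a quadric which keep this freedom in all coordinate planes are then classified. They form a hierarchy labelled by the orders of isotropy of the coordinate lines, whose lowest member is Doliwa's quadratic reduction.
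\end{abstract}

\section{Introduction}

Many integrable systems of classical differential geometry describe conjugate nets subject to a constraint. The discrete counterparts of conjugate nets are the quadrilateral lattices of Doliwa and Santini \cite{MQL}, that is, maps $\ZZ^N\to\PP^M$ with planar elementary quadrilaterals. They depend on free functions of two variables, and the principal reductions are those which preserve freedom of this kind.

The first example was the circular lattice \cite{CDS}. Doliwa \cite{D} showed that a quadrilateral lattice can be confined to an arbitrary quadric, and found the corresponding Ribaucour transformations. Bobenko and Suris \cite{BS} based the discretization of the sphere geometries on this theorem. They also showed that the line congruences of \cite{TQL} can be confined to a quadric; see \cite{Dasym} for the Pl\"ucker quadric and \cite{AT} for a recent generalization. Other reductions, such as the symmetric lattice \cite{DS} and the B-quadrilateral lattice \cite{BQL}, constrain the hexahedra and not the individual points.

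These are existence results. The converse statements known to us concern a fixed configuration, like the characterization of circle geometries by Miquel's theorem \cite{vdW}, or maps of a prescribed form, as in \cite{PS}. Two questions remain. A variety which is not preserved by the completion of hexahedra might still carry a reduction, thanks to further equations relating distant points. Also, a quadric might carry reductions other than that of \cite{D}.

We answer both questions. In Section \ref{s2} a reduction is defined as any irreducible shift invariant algebraic family of lattices, with no assumption on the form or consistency of its equations. Suppose that the coordinate lines span $\PP^M$, that the four edges of one direction of a hexahedron are never concurrent, and that the lattice points are not Zariski dense in $\PP^M$. In Section \ref{s3} we prove that
\begin{quote}
\emph{either the number of parameters on a cube of side $L$ is $O(L)$, or the closure of the set of lattice points is an irreducible quadric $\cQ$.}
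\end{quote}
In Section \ref{s4} we prove that
\begin{quote}
\emph{the reductions in $\cQ$ with spanning coordinate lines and with a free function of two variables in every coordinate plane correspond bijectively to the vectors $m\in\ZZ_{\ge0}^N$ with $2(m_1+\dots+m_N)+3\le\operatorname{rank}\cQ$.}
\end{quote}
The reduction of \cite{D} is the case $m=0$.

\section{Reductions and their degrees of freedom}\label{s2}

\subsection{Definitions}

We work over $\CC$, with $M,N\ge3$; a real family is treated through its Zariski closure. Dimensions are projective, and $+$ between points or subspaces denotes the span. A quadrilateral lattice is \emph{non-degenerate} if every vertex of an elementary hexahedron, together with its three neighbours in it, spans a three dimensional space. We recall two known facts.

\begin{Th}\label{known}
i) {\rm\cite{MQL}} Each vertex of a non-degenerate hexahedron is the intersection of three planes determined by the other seven. This rule is consistent on $\ZZ^N$: as long as the hexahedra are non-degenerate, it extends the coordinate surfaces through a site to a unique lattice.

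ii) {\rm\cite{D}} A quadric through seven vertices of such a hexahedron contains the eighth.
\end{Th}

\begin{Def}
A \emph{reduction} is an irreducible, Zariski closed, shift invariant subset of $(\PP^M)^{\ZZ^N}$ whose generic member is a non-degenerate quadrilateral lattice.
\end{Def}

From now on $x$ is the generic member. The shifts act as commuting $\CC$-automorphisms $T_1,\dots,T_N$ of the function field $K=\CC(x(n):n\in\ZZ^N)$. Conversely, a field with such automorphisms, and a point over it whose shifts form a non-degenerate quadrilateral lattice, define a reduction. For a point or subspace $w$ over $K$ we write $w=w(0)$ and $w(n)=T^nw$. The reduction \emph{lies in} a complex variety $X$ if $x\in X$.

For a subfield $F\subset K$, let $F(w)$ be generated by the ratios of the Pl\"ucker coordinates of $w$. The \emph{locus} of $w$ over $F$ is the smallest variety over the algebraic closure $\bar F$ which contains $w$. It is irreducible, of dimension $\operatorname{trdeg}F(w)/F$, and $w$ is called \emph{generic} in it over $F$.

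Let $\delta(L)$ be the transcendence degree of the points $x(n)$, $n\in[0,L]^N$. Let $\delta_{ij}(L)$ be the same number for an $L\times L$ square in the directions $i,j$. Let $\Lambda_i$ be the span of the coordinate line $x(ke_i)$, $k\in\ZZ$.

\begin{Def}
A reduction is \emph{free in the plane $(i,j)$} if $\delta_{ij}(L)\ne O(L)$. It is \emph{full} if $\Lambda_i=\PP^M$ for all $i$. It is \emph{non-radial} if in no elementary hexahedron of $x$ the lines of the four edges of one direction are concurrent.
\end{Def}

Theorem \ref{known} gives $\delta\le\sum_{i<j}\delta_{ij}$. So either $\delta(L)=O(L)$, or the reduction is free in some plane.

For $a\in\ZZ_{\ge0}^N$ let $S_a$ be the span of the points $x(n)$, $0\le n\le a$, and let $|a|=\sum a_i$. Any three vertices of a face span its plane. This gives the \emph{layer rule}: when a box is enlarged by one layer, its new span is obtained by adding any single point of that layer. If $S_{a+e_i}=S_a$, then $T_iS_a=S_a$ and so $S_a\supset\Lambda_i$. Therefore $\dim S_{ke_i}=\min(k,\dim\Lambda_i)$, and
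\begin{equation}\label{dimS}
\dim S_a=\min(|a|,M)\qquad\text{for a full reduction.}
\end{equation}

\subsection{Two lemmas}

Let $w$ be a point or subspace over $K$ such that, on every elementary cube, each of its eight values is algebraic over the other seven. An example is $w=x$. Counting parameters by transcendence degrees is standard in difference algebra \cite{Levin}. The use of a lexicographic past is borrowed from the entropy theory of $\ZZ^d$-actions.

\begin{Lem}\label{past}
The following conditions are equivalent.
\begin{itemize}
\item[a)] The transcendence degree of $w$ on $[0,L]^2\times\{0\}$ is not $O(L)$.
\item[b)] For some $s$, the transcendence degree of $w$ on $[0,L]^2\times[-s,s]^{N-2}$ is not $O(L)$.
\item[c)] $w$ is not algebraic over the field generated by the $w(n)$ with $n_2<0$, or with $n_2=0$ and $n_1<0$.
\end{itemize}
\end{Lem}

\begin{proof}
Under c), each site of the square adds a parameter to its lexicographic predecessors, so a) holds. Clearly a) implies b).

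Suppose c) fails. For all large $s$ the dependence involves only sites with all $|n_k|\le s$. Order the slab lexicographically by $(n_2,n_1,|n_3|+\dots+|n_N|)$, and take a site with $s\le n_1,n_2\le L-s$. If $n_3=\dots=n_N=0$, the shifted dependence makes $w(n)$ algebraic over earlier values. Otherwise $n$ is the last vertex of an elementary cube in the slab, with the same consequence. Only $O(L)$ sites remain, so b) fails.
\end{proof}

We call such $w$ \emph{free} in the plane $(1,2)$. Condition a) does not change when the directions $1,2$ are reversed or interchanged. Hence c) holds for all the resulting orders.

Let $w$ be free and put $F=\CC(w(n):n_2\le0)$. Let $P\subset K$ consist of the elements whose $T_1$-orbit generates an extension of $F$ of finite transcendence degree. Then:
\begin{itemize}
\item[(P1)] $P$ is a field containing $F$ and all $T_1$-invariant elements, $T_1P=P$, and $P\subset T_2P$.
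\item[(P2)] If $v$ is a point or subspace over $K$, and $T_1v$ or $T_1^{-1}v$ is algebraic over $P(v)$, then $v$ is defined over $P$. In particular, this holds if $v$ is algebraic over $P$.
\item[(P3)] $T_2w$ is not defined over $P$.
\end{itemize}
Here (P1) is immediate and (P3) follows from c). In (P2) only finitely many elements of $P$ are involved. Their $T_1$-orbits generate a $T_1$-invariant extension $F'$ of $F$ of finite transcendence degree. Any number of consecutive shifts of $v$ is algebraic over $F'$ and a single one of them, which proves (P2).

\begin{Lem}\label{mix}
Let $W$ be a hyperplane of a subspace $W^+$, with $W$ defined over $P$ and $W^+$ defined over $K$ but not over $P$. Suppose that
\[
\dim(W+T_1W)\le\dim W+1,\qquad T_1^{\pm1}W^+\subset W^++T_1^{\pm1}W .
\]
Then $W^+$ is generic over $P$ among the subspaces of its dimension lying between $W$ and $U=\sum_kT_1^kW^+$.
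\end{Lem}

\begin{proof}
Put $W_k=T_1^kW$ and $W_k^+=T_1^kW^+$. Let $Y_k$ be the union of the members of the locus of $W_k^+$ over $P$. It is a cone with vertex $W_k$, defined over $\bar P$. It lies in $U$, because $U$ is $T_1$-invariant and hence defined over $P$.

The space $W_{k+1}^+$ lies between $W_{k+1}$ and $S=W_k^++W_{k+1}$. Both are defined over $P(W_k^+)$, and their dimensions differ by at most two. By (P2), $W^+_{k+1}$ is not algebraic over that field, so it is a generic member of the pencil between them. Thus $Y_{k+1}\supset S\supset W_k^+$. Since $Y_{k+1}$ is defined over $\bar P$, it follows that $Y_{k+1}\supset Y_k$.

The opposite inclusion is proved in the same way. So all $Y_k$ coincide with one cone, whose vertex contains every $W_k$. This cone contains $W^++\sum_kW_k=U$.
\end{proof}

\section{Varieties which carry free reductions}\label{s3}

The variety in the next theorem may be singular or reducible, of any degree and codimension. The reduction is not assumed to be full.

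\begin{Th}\label{var}
Let a reduction lie in a projective variety $X$ and be free in the plane $(1,2)$. Suppose that neither $\Lambda_1$ nor $\Lambda_2$ is contained in $X$.

i) Both $\Lambda_1$ and $\Lambda_2$ equal the span $U$ of the surface $x(n_1e_1+n_2e_2)$.

ii) If the reduction is non-radial, then every point of this surface lies on a hypersurface of $U$ of degree at most two which is contained in $X$.
\end{Th}

\begin{proof}
Construct $P$ from $w=x$, and put $A_k=S_{ke_2}$.

\emph{Step 1: the lattice points fill hypersurfaces of $U$.}
Let $k\le\dim\Lambda_2$, and let $A_0,\dots,A_k$ be defined over $P$. If $k\ge1$, then $x(e_2)=A_1\cap T_2A_{k-1}$. By (P2) and (P3),
\begin{equation}\label{notP}
T_2A_{k-1}\ \text{ is not algebraic over } P.
\end{equation}
We claim that $x(ke_2)$ is generic in $A_k$ over $P$. This is trivial for $k=0$. By induction, $x(ke_2)$ is generic in $T_2A_{k-1}$ over $T_2P\supset P$. So its locus over $P$ is an irreducible subvariety of $A_k$ containing the hyperplane $T_2A_{k-1}$. By \eqref{notP} it is larger than that hyperplane, which proves the claim. In particular $A_k\subset X$.

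Since $\Lambda_2\not\subset X$, there is $\mu<\dim\Lambda_2$ such that $A_0,\dots,A_\mu$ are defined over $P$ and $A_{\mu+1}$ is not. Put
\[
W=A_\mu,\qquad W'=T_2W,\qquad W^+=A_{\mu+1},\qquad z=x((\mu+1)e_2).
\]
By the layer rule, Lemma \ref{mix} applies. For the moment let $U$ be the space of that lemma, and let $u=\dim U$. Then $P(W^+)$ has transcendence degree $u-\mu-1$ over $P$.

The space $W^+=W+z=x+W'$ is defined over $P(z)$ and also over $T_2P$. The point $z$ is generic in $W'$ over $T_2P$. Hence
\[
\operatorname{trdeg}P(z)/P\ge(u-\mu-1)+\mu=u-1 .
\]
On the other hand, $z\in X\cap T_2^{\mu+1}\Lambda_1$. The space $T_2^{\mu+1}\Lambda_1\subset U$ is defined over $P$ and is not contained in $X$. Therefore $\dim\Lambda_1=u$. As $\Lambda_1$ and $T_2\Lambda_1$ lie in $U$, both equal $U$, so $U$ is the span of the surface. Interchanging the directions gives i).

The locus $Z$ of $z$ over $P$ is now a hypersurface of $U$ and a component of $X\cap U$. Let $C\subset P$ be the field of elements invariant under $T_1$ and $T_2$. Then $U$ is defined over $C$, and $Z$ over $\bar C$. Extend the shifts to automorphisms of $\bar K$. We see that each point $x(n)$ of the surface is generic over $C$ in a hypersurface $Z(n)\subset X\cap U$, and that all these have the same degree $D$. It remains to show that $D\le2$.

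\emph{Step 2: the case $\mu\ge1$.}
We have $W'\subset Z$ and $W\subset Z(\mu e_2)$. Since $x(\mu e_2)\in W'$, it follows that $Z(\mu e_2)=Z$. Thus $T_2Z=Z$, and $W$ lies in $Z$ and contains a smooth point of $Z$.

Choose coordinates $(\xi,t_1,\dots,t_p)$ on $U$ over $\bar P$ such that $W=\{t=0\}$. Let $f$ be the irreducible equation of $Z$. By Lemma \ref{mix}, $W^+$ is given by $t=(s,s\tau_2,\dots,s\tau_p)$, with the $\tau_i$ algebraically independent over $\bar P$. Write
\[
f(\xi,s,s\tau)=s\,g(\xi,s;\tau).
\]
Differentiation gives
\begin{equation}\label{der}
f_\xi=s\,g_\xi,\qquad f_{t_i}=g_{\tau_i}\ \ (i\ge2),\qquad f_{t_1}+\sum_{i\ge2}\tau_if_{t_i}=g+s\,g_s .
\end{equation}
In particular $g(\xi,0;\tau)\ne0$, because $W\not\subset\Sing Z$.

The form $g$ has degree $D-1$ in $(\xi,s)$ and is divisible by the linear equation $\lambda$ of $W'$. The substitution above is an isomorphism of rings once $t_1=s$ is inverted. Hence $g$ is irreducible in $\bar P[\xi,s,\tau]$ and, by Gauss's lemma, over $\bar P(\tau)$. So all its factors are conjugate to $\lambda$ over $\bar P(\tau)$.

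The restriction of $\lambda$ to $W$ defines $W\cap W'=T_2A_{\mu-1}$. By \eqref{notP}, neither this space nor any of its conjugates is defined over $\bar P$. So $g(\xi,0;\tau)$ has no non-constant factor in $\bar P[\xi]$. By \eqref{der}, the forms $f_{t_i}(\xi,0)$ then have no common factor. Thus $W\cap\Sing Z$ contains no hypersurface of $W$. Applying $T_2$, we obtain the same statement for $W'$.

Write $g=\lambda h$. If $D\ge3$, the set $\{\lambda=h=0\}$ contains a hypersurface of $W'$, since $\dim W'\ge1$. The derivations $\partial/\partial\tau_i$ extend to the algebraic closure of $\bar P(\tau)$, so $g$ and all its first derivatives vanish on this set. By \eqref{der} the set lies in $\Sing Z$, a contradiction.

\emph{Step 3: the remaining case.}
We may now assume that $\mu=0$, also after the directions $1,2$ are interchanged. Suppose $D\ge3$.

By Step 1, $x(e_1)$ is generic in its hypersurface over $C(x)$. Each of $x(e_2)$, $x(e_1+e_2)$ is generic in its hypersurface over $C(x,x(e_1))$. A general line of $U$ meets each hypersurface in $D$ points, and a general plane meets it in a curve of degree $D$. It follows that the plane $\Pi$ of this face, and each of its diagonals, is generic in $U$ over $C$.

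Denote the vertices of the face, in cyclic order, by $v_1,\dots,v_4$. Let $\Gamma_k$ be the section by $\Pi$ of the hypersurface of $v_k$. By Bertini's theorem, $\Gamma_k$ is an irreducible curve of degree $D$, and it meets each diagonal in $D$ distinct points. Mark the images under $T_3$ by primes.

Let $F_k$ be generated over $\CC$ by the six points $v_l,v_l'$, $l\ne k$. By Lemma \ref{past}, used with a suitable orientation of the directions, $v_k$ is not algebraic over $F_k$. The curves $\Gamma_l,\Gamma_l'$ are components of $X\cap\Pi$ and $X\cap\Pi'$, so they are defined over every $\bar F_k$.

Four pairwise intersecting lines are coplanar or concurrent. Hence two opposite edges, say $v_1+v_1'$ and $v_3+v_3'$, are skew. The rational map
\[
\kappa(v)=\Pi'\cap(v+v_1+v_1')\cap(v+v_3+v_3'),\qquad v\in\Pi,
\]
is defined over $F_4$ and sends $v_4$ to $v_4'$. Since $v_4$ is generic in $\Gamma_4$ over $F_4$, the map sends $\Gamma_4$ into $\Gamma_4'$ wherever it is regular.

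As $D\ge3$, there is a point $v\in\Gamma_4$ on the diagonal $v_1+v_3$, different from $v_1$ and $v_3$. For this point the last two planes in the formula are distinct and meet along the diagonal. The diagonal is not in $\Pi'$, because $v_1\notin\Pi'$. So $\kappa$ is regular at $v$, and
\[
q:=(v_1+v_3)\cap\Pi'\ \in\ \Gamma_4'\cap\Pi .
\]
The set on the right is finite and defined over $\bar F_3$, so $q$ is algebraic over $F_3$. Moreover $q\ne v_1$, and $v_3$ belongs to the finite set $(v_1+q)\cap\Gamma_3$. Thus $v_3$ is algebraic over $F_3$, a contradiction.
\end{proof}

\begin{Cor}\label{main}
For a full non-radial reduction, either $\delta(L)=O(L)$, or the Zariski closure of the set of lattice points is $\PP^M$ or an irreducible quadric hypersurface.
\end{Cor}

\begin{proof}
The closure $X$ is the locus of $x$ over $\CC$, so it is irreducible. If $X\ne\PP^M$ and the reduction is free in some plane, then by Theorem \ref{var} $X$ contains a hypersurface of degree at most two, and hence equals it. Fullness excludes a hyperplane.
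\end{proof}

\section{Reductions contained in a quadric}\label{s4}

Let $\cQ$ be an irreducible quadric of rank $\rho\ge3$, with bilinear form $(\cdot,\cdot)$. A subspace is \emph{isotropic} if it lies in $\cQ$. A full reduction in $\cQ$ has \emph{type} $m=(m_1,\dots,m_N)$ if, for every $i$,
\[
(x,T_i^kx)=0\quad\text{for }0\le k\le m_i,\qquad (x,T_i^{m_i+1}x)\ne0 .
\]
Every full reduction in $\cQ$ has a type, since $\Lambda_i$ is not isotropic.

\begin{Th}\label{class}
A full reduction in $\cQ$ of type $m$, free in all coordinate planes, exists if and only if $2|m|+3\le\rho$. It is then unique. Denote it by $\cR_m$. The reduction $\cR_0$ is the quadratic reduction of {\rm\cite{D}}, and it is non-radial.
\end{Th}

Put $r=|m|$, and let $G_r$ be the variety of isotropic $r$-planes disjoint from $\Sing\cQ$. If $V$ is an isotropic $r$-plane and $z\in\cQ$ is not orthogonal to $V$, put
\[
V[z]=(V\cap z^\perp)+z .
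\]
Then $\cQ\cap(V+z)=V\cup V[z]$. We call $V[z]$ a \emph{neighbour} of $V$. Equivalently, the two isotropic planes span a non-isotropic $(r+1)$-plane, and this span determines either of them from the other.

We use the following classical facts. The variety $G_r$ is empty for $\rho<2r+2$ and irreducible for $\rho\ge2r+3$. For $\rho=2r+2$ it has two components, and neighbours lie in different ones. Note that $\rho\ge\max(3,2r+3)$ and $M\ge3$ imply $M\ge r+3$.

\subsection{Construction}

\emph{The case $m=0$.}
For a box $B$ with positive sides, consider the non-degenerate lattices $y:B\to\cQ$ whose face planes cut $\cQ$ in smooth conics.

Such lattices exist. Take a smooth elliptic quartic on an irreducible section $\cQ\cap\PP^3$, with the group law in which coplanar quadruples have sum zero. Put
\[
y(n)=(-1)^{n_1+\dots+n_N}\Big(u_0+\sum_i n_iu_i\Big)
\]
with very general $u_i$. The faces have sum zero, and a vertex with its three neighbours does not. No two vertices of a face lie on a line of $\cQ$, because the sums of such pairs take at most two values.

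By Theorem \ref{known}, these lattices form an open subset of the variety of Cauchy data centred at any chosen site of $B$. The data are arbitrary points of $\cQ$ on the axes, and one point of a conic for each face of the coordinate surfaces. This variety is irreducible. Choosing the centre in a smaller box shows that restriction to that box is dominant. We thus obtain a reduction $\cR_0$, invariant also under the reflections $n_i\mapsto-n_i$.

The Cauchy data show that $\cR_0$ is free in all planes, and that its generic member $y$ has the following property:
\begin{equation}\label{half}
y(e_j)\ \text{ is generic in }\cQ\text{ over }\ \CC(y(n):n_j\le0).
\end{equation}
So $\cR_0$ is full and of type $0$. Moving $y(e_i+e_k)$ along its conic moves the intersection of the line $y(e_i)+y(e_i+e_k)$ with $y+y(e_k)$. It leaves the corresponding point for a third direction $j$ fixed. So $\cR_0$ is non-radial.

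\emph{A congruence of isotropic planes.}
Let $r\ge1$ and $\rho\ge2r+3$. The next construction generalizes the extension of a circular net to a net of contact elements \cite{BS}. The members of $G_r$ through $y$ form an irreducible variety, since $y^\perp/y$ has rank $\rho-2$. Choose $V$ generic in it over the function field of $\cR_0$, and set
\[
V(n\pm e_i)=V(n)[\,y(n\pm e_i)\,].
\]

We check that this is consistent. In terms of vector spaces, a step from $y$ to an adjacent point $y'$ is induced by the isometry
\[
y^\perp/y\simeq(y+y')^\perp\simeq y'^\perp/y' .
\]
For a face with plane $\Pi$ we have $y^\perp/y=\Pi^\perp\oplus(y^\perp\cap\Pi)/y$. The holonomy around the face is the identity on the first summand and $\pm1$ on the second. The sign is constant on the connected set of quadrilaterals inscribed in the conic with distinct consecutive vertices. It equals $+1$ when two opposite vertices coincide.

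Hence $V(n)$ is well defined and is generic among the planes through $y(n)$. The shifts therefore extend to the field obtained by adjoining $V$, and the reflection symmetry persists. Property \eqref{half} remains true after the $V(n)$ with $n_j\le0$ are adjoined.

Any three of the four planes $V(n)$ on a face have the same intersection $V\cap\Pi^\perp$. Put $I_B=\bigcap_{n\in B}V(n)$ for a box $B$. It follows that adding a layer to $B$ amounts to intersecting $I_B$ with any single plane of that layer. So $I_B$ is the intersection along a monotone path between opposite corners.

Let $|B|$ be the sum of the side lengths. By \eqref{half}, this intersection is cut out of the first plane of the path by the polar hyperplanes of $|B|$ independent generic points of $\cQ$. That plane misses $\Sing\cQ$, and therefore
\begin{equation}\label{dimI}
\dim I_B=r-|B|\qquad\text{for }|B|\le r+1 .
\end{equation}

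\emph{The focal lattice.}
Define the points
\begin{equation}\label{focal}
x(n)=I_{[n-m,\,n]} .
\end{equation}
By \eqref{dimI}, $x(n)\notin V(n')$ when $n'$ lies in a layer adjacent to this box. For $|B|<r$, the two enlargements of $B$ in one direction give distinct hyperplanes of $I_B$. By induction, $V(n)$ is spanned by the points of $x$ on $[n,n+m]$.

Write $x_i=T_ix$ and $V^\circ=V(-m)$, so that $x\in V^\circ$. We have $x_i\in T_iV^\circ\setminus V^\circ$, whence $V^\circ+x_i=V^\circ+y(e_i-m)$. Since $M\ge r+3$, any three of the points $x_i$ are independent modulo $V^\circ$. Together with the reflection symmetry, this gives the non-degeneracy condition at every vertex.

To prove planarity, choose $l$ with $m_l\ge1$ and consider the line
\[
\ell=I_{[-m,\,-e_l]}=x(-e_l)+x\subset V^\circ .
\]
By \eqref{dimI} it meets every $T_i\ell$, so the faces containing the direction $l$ are planar.

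Let $i,j\ne l$. The line $T_iT_j\ell$ meets $T_i\ell$ and $T_j\ell$ in distinct points, again by \eqref{dimI}. So all four lines lie in the three dimensional space $\Sigma=\ell+x_i+x_j$. The face $(i,j)$ lies in $\Sigma\cap T_l\Sigma$. This intersection has dimension at most two, because $x_l\in T_l\Sigma\setminus\Sigma$. Thus $x$ defines a reduction.

The points $x(ke_i)$, $0\le k\le m_i$, lie in $V$ and are mutually orthogonal. Further,
\[
x\in V\setminus T_iV,\qquad x((m_i+1)e_i)\in T_iV\setminus V .
\]
These two points are not orthogonal, since $V+T_iV$ is not isotropic. This gives the equations of type $m$, and $\Lambda_i\not\subset\cQ$.

A plane $V(n)$ meets the plane of a face of $y$ at the vertex $n$ only in $y(n)$, because the conic is smooth. So $y$ on a square is determined by $V$ on the square and by $y$ on two sides. Since $V$ is determined by $x$, Lemma \ref{past} shows that $x$ is free in all planes.

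By Theorem \ref{var}\,i), all $\Lambda_i$ now coincide with one space, which is invariant under every shift. It contains all $V(n)$, hence all $y(n)$, and so equals $\PP^M$. This proves the existence part of Theorem \ref{class}.

\subsection{Uniqueness and the bound on the rank}

Let $x$ be the generic member of any full reduction in $\cQ$ of type $m$ which is free in all planes.

\emph{Step 1: the congruence.}
If $S_a$ is isotropic, then \eqref{dimS} and the layer rule give
\[
S_{a+e_i}=(S_a\cap T_iS_a)+x+x((a_i+1)e_i).
\]
This space is isotropic exactly when the last two points are orthogonal. By induction, $V=S_m$ is an isotropic $r$-plane, and each $T_iV$ is a neighbour of $V$.

For $a\le m$ and $a_i\ge1$, comparison of dimensions gives $S_a\cap T_iS_a=T_iS_{a-e_i}$. Iterating, we recover $x$ from $V$ by formula \eqref{focal}.

Neighbours have the same intersection with $\Sing\cQ$. By \eqref{focal} this intersection is contained in every point $x(n)$, so it is empty, and $V\in G_r$. The shifts fix $\CC$, so $V$ and $T_iV$ lie in the same component of $G_r$. Hence $\rho\ge2r+3$, and $M\ge r+3$.

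\emph{Step 2: cubes.}
On an elementary cube, each of the eight planes $V(n)$ is the intersection of the spans of the three faces through its vertex. Indeed, by \eqref{dimS} these spans arise from it by adding two of three points which are independent modulo it. By the layer rule, each span is also the span of the other three planes of its face. So Lemma \ref{past} applies to $w=V$, and by \eqref{focal} $V$ is free in all planes.

\emph{Step 3: edges.}
Construct $P$ from $w=V$, and take $W=V$, $W^+=V+T_2V$. The pair $W,W^+$ determines $T_2V$, so $W^+$ is not defined over $P$, by (P3). Lemma \ref{mix} applies by the layer rule, and $U=\PP^M$ by fullness. The same argument works in every direction. Therefore
\begin{equation}\label{nb}
T_jV\ \text{ is a generic neighbour of }V\text{ over }\ \CC(V(n):n_j\le0).
\end{equation}

The planes $V^*\in G_r$ which are orthogonal to no point of $V$ form a dense open set. If $z_0,\dots,z_r$ span such a plane, then $V[z_0]\cdots[z_r]=V^*$. So $r+1$ successive generic neighbours lead to a generic member of $G_r$. By \eqref{nb} and shift invariance, $V$ is generic in $G_r$ over $\CC$.

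\emph{Step 4: faces.}
By \eqref{nb}, $T_iV$ and $T_jV$ are independent generic neighbours of $V$. The plane $T_iT_jV$ lies in $S=V+T_iV+T_jV$. For $r=0$ it is a point of the smooth conic $\cQ\cap S$.

Let $r\ge1$ and write $T_iV=V[z]$, $T_jV=V[z']$ with generic $z,z'$. Put $H=V\cap z^\perp\cap z'^\perp$. The form pairs the line $V/H$ non-degenerately with $z+z'$. So $\cQ\cap S$ is a cone with vertex $H$ over a smooth quadric surface. Its $r$-planes correspond to the lines of the two reguli, and neighbours belong to opposite reguli. Hence $T_iT_jV$ belongs to the regulus of $V$.

In both cases $T_iT_jV$ lies on an irreducible curve determined by the other three planes of the face.

\emph{Step 5: conclusion.}
Order $[0,L]^N$ lexicographically by $(n_N,\dots,n_1)$. We determine the locus of each $V(n)$ over its predecessors.
\begin{itemize}
\item For $n=0$ it is $G_r$.
\item If $n_j$ is the only non-zero coordinate, all predecessors $n'$ have $n'_j<n_j$. By \eqref{nb}, $V(n)$ is a generic neighbour of $V(n-e_j)$.
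\item If $n_i,n_j$, with $i<j$, are the only non-zero coordinates, all predecessors have $n'_j<n_j$, or $n'_j=n_j$ and $n'_i<n_i$. By Lemma \ref{past}\,c), the locus is the whole curve of Step 4.
\item Otherwise $V(n)$ is given by the intersection of Step 2.
\end{itemize}
These rules do not depend on the reduction. They determine all algebraic relations among the $V(n)$ on any box and, by \eqref{focal}, all relations among the $x(n)$. This completes the proof of Theorem \ref{class}. \qed

\begin{Cor}
For every $k\ge1$, the generic lattice of $\cR_m$ admits $k$ Ribaucour transforms and all their superpositions, each again in $\cR_m$, which form a Bianchi $k$-cube.
\end{Cor}

\begin{proof}
Take the reduction of type $(m,0,\dots,0)$ on $\ZZ^{N+k}$. Its $N$ dimensional layers are full, free in all planes and of type $m$. By uniqueness they are generic members of $\cR_m$. Adjacent layers lie in $\cQ$ and are joined by planar quadrilaterals, so they are Ribaucour transforms of each other.
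\end{proof}

\section{Conclusion and final remarks}

Corollary \ref{main} and Theorem \ref{class} turn the sufficient condition of \cite{D} into a characterization. A proper subvariety of $\PP^M$ is filled by a full non-radial reduction with $\delta(L)\ne O(L)$ if and only if it is an irreducible quadric hypersurface.

In particular, in the intersections of several quadrics proposed in \cite{D}, such as Grassmann, Segre and Veronese varieties of codimension at least two, every full non-radial reduction has $\delta(L)=O(L)$. Likewise, the reduction $\cR_0$ has no proper full subreduction with non-isotropic edges which remains free in all planes. For $|m|=1$ the lattices of $\cR_m$ are the focal lattices of the isotropic line congruences of \cite{BS,Dasym}. We have not met the higher members in the literature.

The hypotheses of Corollary \ref{main} exclude two elementary constructions. A quadrilateral surface in a hypersurface of revolution, of any degree, extends to a three dimensional lattice by successive mirror reflections; its edges in the third direction meet at infinity. Also, let a variety contain a chain of subspaces $U_k$, with consecutive ones meeting in hyperplanes. The condition $x(n)\in U_{n_2}$ then propagates for linear reasons, and the coordinate lines of the first direction span subspaces of the variety.

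We have considered algebraic reductions invariant under all shifts. The classification of those whose points are dense in $\PP^M$, such as the symmetric and B-quadrilateral lattices, is not addressed here.

\end{document}
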